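\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Perfectoid big Cohen-Macaulay algebras via complete intersections]
{Integral perfectoid big Cohen-Macaulay algebras via complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\em Mathematics Subject Classification\/}: 13B22, 13C14, 13C40, 13D22, 14G45}

\keywords{Absolute integral closure, big Cohen-Macaulay algebra, complete intersection, perfectoid algebra}

\begin{abstract}
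We give an elementary proof of Shimomoto's theorem that a Noetherian local domain of mixed characteristic, and even its absolute integral closure, has an integral perfectoid big Cohen-Macaulay algebra. The main step is an explicit substitution that makes a nilpotent element of a finite complete intersection divisible by $p$ in another finite complete intersection. It takes the place of Andr\'e's flatness lemma. No theorem about perfectoid rings is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An algebra $T$ over a Noetherian local ring $(R,\fm)$ is \textit{big Cohen-Macaulay} if $\fm T\ne T$ and some system of parameters of $R$ is $T$-regular. It is \textit{balanced} if all systems of parameters are. Hochster and Huneke showed that in positive characteristic the absolute integral closure $R^+$ of an excellent local domain is such an algebra \cite{HH92}. In mixed characteristic, existence was first proved by Andr\'e \cite{An1,An2}, by means of perfectoid spaces. Shimomoto \cite{Sh} then showed that the algebra can itself be taken to be perfectoid. Our purpose is to prove his two main theorems by classical commutative algebra. They read as follows (see Theorems \ref{plus} and \ref{refined}).

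\begin{maintheorem}
\label{main1}
Every Noetherian local domain $(R,\fm)$ of mixed characteristic has an integral perfectoid balanced big Cohen-Macaulay algebra $T$. In addition:
\begin{enumerate}
\item
If $R$ is complete, one can choose $T$ together with a factorization $R\to S\to T$, where $S$ is an integral pre-perfectoid normal domain, $S$ is integral over $R$, and $S[\frac1{pg}]$ is ind-\'etale over $R[\frac1{pg}]$ for a suitable $0\ne g\in R$.

\item
Every integral almost perfectoid, almost Cohen-Macaulay $R$-algebra $B$ has an $R$-algebra map to an integral perfectoid balanced big Cohen-Macaulay $R$-algebra. Hence so does every ring $S$ through which $R\to B$ factors.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}
\label{main2}
For every Noetherian local domain $R$ of mixed characteristic, there is an $R^+$-algebra that is integral perfectoid and balanced big Cohen-Macaulay over $R$.
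\end{maintheorem}

The terms are explained in Definitions \ref{defperf} and \ref{defalmost}. In \cite{Sh}, part (1) assumes a perfect residue field. Part (2) is stated there for complete $R$ and for integral perfectoid $S$ containing compatible $p$-power roots of a system of parameters. These hypotheses will not be needed.

The proof in \cite{Sh} combines Andr\'e's perfectoid Abhyankar lemma and flatness lemma with tilting and Dietz's theory of seeds; see also \cite[\S~3]{An3}. Much of this has since been removed. Gabber found a short passage from almost Cohen-Macaulay algebras to big ones, by localizing an infinite product (see \cite{Ga} and \cite[\S~17.5]{GR}). Ma \cite{Ma}, following an idea in \cite{An3}, constructed big Cohen-Macaulay algebras with the flatness lemma as the only deep input. Together these give the shortest earlier route that we know; the report \cite{Do} surveys this circle of ideas. The difficulty then lies in the flatness lemma. Its proofs use perfectoid spaces or perfectoid approximation (\cite{An2}, \cite{Bh18}, \cite[Theorem 16.9.17]{GR}, \cite[Theorem 2.3.4]{CS}), or else prisms \cite[Theorem 7.14]{BS}. Main Theorem \ref{main2} also follows from Bhatt's much deeper theorem that the $p$-adic completion of $R^+$ is big Cohen-Macaulay when $R$ is excellent \cite{Bh21}.

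We dispense with the flatness lemma by proving the next statement directly (see Theorem \ref{colon}). The statement is a case of a theorem of Heitmann and Ma \cite{HM}, who deduced it from both of Andr\'e's lemmas.

\begin{theorem}
\label{introcolon}
Let $A=W(k)[[x_2,\ldots,x_d]]$ with $k$ a perfect field of characteristic $p$, and put $x_1=p$. If $z\in A^+$ and $x_{i+1}z\in(x_1,\ldots,x_i)A^+$, then there is $0\neq c\in A$ with $c^{1/q}z\in(x_1,\ldots,x_i)A^+$ for all powers $q$ of $p$.
\end{theorem}

The whole argument has three steps.

\begin{enumerate}
\item[$\bullet$]
After extracting $q$-th roots of the variables, each equation of a complete intersection takes the form $G^q=pH$. We replace it by the two equations
$$
G=p^{1/q}Y,\qquad Y^q=H
$$
in one more variable. The result is again a complete intersection, and finitely many such steps make a given nilpotent element divisible by $p$ (Proposition \ref{key}). This is the new ingredient.

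\item[$\bullet$]
A relation on the parameters in $A^+$ lifts to a complete intersection, with an error that becomes nilpotent after multiplication by a lift of $c^{1/q}$. The first step absorbs the error into the parameter $p$, and Theorem \ref{introcolon} follows. This use of a complete intersection is modelled on \cite{Ma}.

\item[$\bullet$]
Gabber's construction, applied to $A^+$ itself, produces $T$ (Proposition \ref{gabber}). It also proves part (2) of Main Theorem \ref{main1}.
\end{enumerate}

Apart from standard facts on Noetherian rings, valuations, completions and \'etale algebras, we quote only the theorem of Bartijn and Strooker that completion makes a big Cohen-Macaulay module balanced.

\section{Notation and conventions}
\label{notation}

Rings are commutative with $1$, and $p$ is a fixed prime. A local domain has \textit{mixed characteristic} if it has characteristic $0$ and its residue field has characteristic $p$. The letter $q$ always denotes a power of $p$. For a domain $R$, we write $R^+$ for its integral closure in an algebraic closure of its fraction field. We write $W(k)$ for the unramified complete discrete valuation ring with perfect residue field $k$. If $\varpi$ is an element of a ring $B$ and $\varpi^p\in pB^\times$, we consider the Frobenius homomorphism
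$$
\varphi_B:B/\varpi B\to B/pB,\qquad b\mapsto b^p.
$$
The following terminology is that of \cite{Sh}.

\begin{definition}
\label{defperf}
A $p$-torsion free ring $B$ with $B\ne pB$ is \textit{integral pre-perfectoid} if it contains an element $\varpi$ with $\varpi^p\in pB^\times$ for which $\varphi_B$ is bijective. It is \textit{integral perfectoid} if it is also $p$-adically complete.
\end{definition}

\section{Complete intersections and nilpotent elements}
\label{ci}

Let $k$ be a perfect field of characteristic $p$, let $A=W(k)[[x_2,\ldots,x_d]]$, and put $x_1=p$. Choose compatible $p$-power roots of $x_1,\ldots,x_d$ in $A^+$ and set
$$
A_m:=A[x_1^{1/p^m},\ldots,x_d^{1/p^m}],\qquad A_\infty:=\bigcup_{m\ge 0}A_m .
$$
The ring $A_m$ is local of dimension $d$, and the $d$ displayed roots generate its maximal ideal. So $A_m$ is regular and $A_\infty$ is a normal domain.

Every element of $A_\infty/pA_\infty$ is a $p$-th power. Indeed, the $p$-th powers form a subring containing all the $x_i^{1/p^m}$, and the ring $A/pA=k[[x_2,\ldots,x_d]]$ is generated by its $p$-th powers and $x_2,\ldots,x_d$.

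\begin{definition}
A \textit{pointed complete intersection} is an integral $A_\infty$-algebra $C$ that has a presentation
\begin{equation}
\label{pres}
C=A_\infty[X_1,\ldots,X_n]/(F_1,\ldots,F_n)
\end{equation}
with as many equations as variables, together with an $A_\infty$-algebra map $\varepsilon:C\to A^+$. Here ``integral'' means that each element satisfies a monic equation over $A_\infty$. A \textit{morphism} is an $A_\infty$-algebra map compatible with the maps $\varepsilon$.
\end{definition}

\begin{lemma}
\label{regular}
If $C$ is a pointed complete intersection, then $x_{i+1}$ is a nonzerodivisor on $C/(x_1,\ldots,x_i)C$ for $0\le i<d$. In particular, $C$ is $p$-torsion free.
\end{lemma}

\begin{proof}
For each $j$, some monic polynomial in $X_j$ is a linear combination of $F_1,\ldots,F_n$. For large $m$, the $F_j$ and these $n$ identities are defined over $A_m$. Then $C_m:=A_m[X_1,\ldots,X_n]/(F_1,\ldots,F_n)$ is finite over $A_m$, and $C=\varinjlim C_m$.

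Let $\fn$ be a maximal ideal of $A_m[X_1,\ldots,X_n]$ containing the $F_j$. By finiteness it lies over the maximal ideal of $A_m$, so the localization at $\fn$ is regular of dimension $n+d$. Its quotient by the $n+d$ elements $F_1,\ldots,F_n,x_1,\ldots,x_d$ is Artinian, so they form a regular sequence. This proves the assertion for $C_m$ at each maximal ideal, hence for $C_m$, and hence for $C$.
\end{proof}

\begin{proposition}
\label{key}
Let $C$ be a pointed complete intersection and let $w\in C$ be nilpotent. Then some morphism $C\to C'$ of pointed complete intersections sends $w$ into $pC'$.
\end{proposition}

\begin{proof}
Fix $q$ with $w^q=0$ and put $\rho:=p^{1/q}\in A_\infty$. It is enough to find a morphism $C\to C'$ that sends $w$ into $\rho C'$. For if $w=\rho w'$ in $C'$, then $p(w')^q=0$, so $(w')^q=0$ by Lemma \ref{regular}. We may therefore repeat the construction with $w'$ and the same $q$. After $q$ steps, $w$ is divisible by $\rho^q=p$.

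Take a presentation \eqref{pres} and consider the polynomial rings
$$
P:=A_\infty[X_1,\ldots,X_n]\ \subset\ P':=A_\infty[X_1^{1/q},\ldots,X_n^{1/q}].
$$
Every element of $P$ is a $q$-th power in $P'/pP'$, since this holds for the constants and the variables. So we can write
$$
F_j=G_j^q-pH_j\qquad\text{with } G_j,H_j\in P'.
$$
Define
\begin{equation}
\label{step}
C':=P'[Y_1,\ldots,Y_n]\big/\big(G_j-\rho Y_j,\ \ Y_j^q-H_j\ :\ 1\le j\le n\big).
\end{equation}
This presentation has $2n$ variables and $2n$ equations. In $C'$ we have $F_j=(\rho Y_j)^q-pY_j^q=0$, so the inclusion $P\subset P'$ induces a map $C\to C'$. This map is integral, because $P'$ is integral over $P$ and $Y_j^q=H_j$.

To extend $\varepsilon$, first define it on $P'$ by choosing $q$-th roots of the $\varepsilon(X_j)$ in $A^+$. Since $\varepsilon(F_j)=0$, we have $(\varepsilon(G_j)/\rho)^q=\varepsilon(H_j)$. Thus $\varepsilon(G_j)/\rho$ lies in the normal domain $A^+$, and sending $Y_j$ to it respects the equations in \eqref{step}. So $C\to C'$ is a morphism of pointed complete intersections.

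Finally, lift $w$ to $f\in P$ and write $f^q=\sum_j a_jF_j$ with $a_j\in P$. Choose $b_j\in P'$ with $b_j^q\equiv a_j \pmod{pP'}$. Then
$$
\Big(f-\sum_j b_jG_j\Big)^q\equiv f^q-\sum_j a_jF_j=0\pmod{pP'}.
$$
Since $P'$ is a normal domain and $p=\rho^q$, it follows that $f-\sum_j b_jG_j\in\rho P'$. In $C'$ each $G_j$ equals $\rho Y_j$, so the image of $w$ lies in $\rho C'$.
\end{proof}

\section{Big Cohen-Macaulay algebras and rings of sequences}
\label{sequences}

We quote the following result from \cite[Theorem 1.7]{BaS}; see also \cite[Corollary 8.5.3]{BH}.

\begin{proposition}[Bartijn-Strooker]
\label{balanced}
Let $M$ be a module over a Noetherian local ring $(R,\fm)$. If $M\neq\fm M$ and one system of parameters is $M$-regular, then every system of parameters is regular on the $\fm$-adic completion of $M$.
\end{proposition}

The next proposition is a form of Gabber's construction \cite{Ga}. The last part of its proof, on completion, is close to \cite[\S~2.2]{An3}.

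\begin{proposition}
\label{gabber}
Let $(R,\fm)$ be a Noetherian local domain of mixed characteristic with a system of parameters $y_1,\ldots,y_d$, and put $I_i:=(y_1,\ldots,y_i)$. Let $B$ be an $R$-algebra with an element $\varpi$ such that $\varpi^p\in pB^\times$ and $\varphi_B$ is injective. Suppose that $\Pi:=\prod_{n\ge1}B$ has a multiplicative subset $\Sigma$ with the following properties:
\begin{enumerate}
\item[(a)]
$\Sigma\cap I_d\Pi=\emptyset$.
\item[(b)]
If $0\le i<d$, $b\in\Pi$ and $y_{i+1}b\in I_i\Pi$, then $sb\in I_i\Pi$ for some $s\in\Sigma$.
\item[(c)]
For some $t\in\Sigma$, every element of $t\Pi$ is a $p$-th power modulo $p\Pi$.
\end{enumerate}
Then the $\fm$-adic completion $T$ of $\Sigma^{-1}\Pi$ is a $B$-algebra that is integral perfectoid and balanced big Cohen-Macaulay over $R$.
\end{proposition}

\begin{proof}
We view $\Pi$ as a $B$-algebra diagonally. For a finitely generated ideal $I$ of $B$, membership in $I\Pi$ can be tested coordinate by coordinate. Put $U:=\Sigma^{-1}\Pi$.

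By (a) we have $U\ne I_dU$, and so $U\neq\fm U$. By (b), the sequence $y_1,\ldots,y_d$ is $U$-regular. Hence $T$ is balanced big Cohen-Macaulay by Proposition \ref{balanced}. As $p$ is part of a system of parameters $p,x_2,\ldots,x_d$ of $R$, the ring $T$ is $p$-torsion free and $T\ne pT$. Since $\fm$ is finitely generated, $T/\fm^nT=U/\fm^nU$ for all $n$, and $T$ is $\fm$-adically complete, hence $p$-adically complete \cite[Tags 05GG and 090T]{St}.

Next we show that $\varphi_U$ is bijective. Let $b\in\Pi$ and $s\in\Sigma$. If $(b/s)^p\in pU$, then $(s'b)^p\in p\Pi$ for some $s'\in\Sigma$. The injectivity of $\varphi_B$ gives $s'b\in\varpi\Pi$, so $b/s\in\varpi U$. For surjectivity, use (c) to find $a\in\Pi$ with $t^ps^{p-1}b\equiv a^p\pmod{p\Pi}$. Then $b/s\equiv(a/st)^p\pmod{pU}$.

It remains to pass from $\varphi_U$ to $\varphi_T$. Put $J_n:=(x_2^n,\ldots,x_d^n)$, and let $\tau$ be either $p$ or $\varpi$. Since $T$ is balanced, $p$ is a nonzerodivisor on $T/J_nT$, and therefore so is $\tau$. We get exact sequences
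$$
0\to T/(\tau^{n-1},J_n)T\xrightarrow{\ \tau\ }T/(\tau^n,J_n)T\to T/(\tau,J_n)T\to0
$$
with surjective transition maps. The first two terms have inverse limit $T$, because the ideals occurring in them define the $\fm$-adic topology. Hence
$$
T/\tau T=\varprojlim_n T/(\tau,J_n)T=\varprojlim_n U/(\tau,J_n)U.
$$
The ring isomorphism $\varphi_U$ induces isomorphisms $U/(\varpi,J_n)U\to U/(p,J_{pn})U$. Their inverse limit is $\varphi_T$, which is thus bijective.
\end{proof}

\section{Almost Cohen-Macaulay algebras}

We now prove Theorem \ref{introcolon}, in the notation of \S~\ref{ci}. Two $q$-th roots of an element of $A^+$ differ by a unit, so the choice of root in the statement does not matter.

\begin{theorem}
\label{colon}
Let $0\le i<d$, and let $z\in A^+$ satisfy $x_{i+1}z\in(x_1,\ldots,x_i)A^+$. Then there is $0\ne c\in A$ such that $c^{1/q}z\in(x_1,\ldots,x_i)A^+$ for every $q$.
\end{theorem}

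\begin{proof}
If $i=0$ then $z=0$, so assume $i\ge1$. Put $z_0:=z$ and write $x_{i+1}z_0=\sum_{j=1}^ix_jz_j$ with $z_j\in A^+$. Choose monic polynomials $f_j$ over $A$ with $f_j(z_j)=0$. Then
$$
C_0:=A_\infty[X_0,\ldots,X_i]/\big(f_0(X_0),\ldots,f_i(X_i)\big),\qquad \varepsilon(X_j):=z_j,
$$
is a pointed complete intersection, and $\varepsilon$ kills the element
$$
u:=x_{i+1}X_0-\sum_{j=1}^ix_jX_j\in C_0.
$$
Take a monic equation for $u$ over $A$ and factor out the largest power of the variable. This gives $u^Nh(u)=0$, where $h$ is a polynomial over $A$ with $c:=h(0)\ne0$. Note that $\varepsilon(h(u))=c$.

It suffices to treat $q\ge N$. The ring
$$
C:=C_0[Z]/\big(Z^q-h(u)\big),\qquad\varepsilon(Z):=c^{1/q},
$$
is again a pointed complete intersection, and in it $(Zu)^q=u^qh(u)=0$. By Proposition \ref{key} there is a morphism $C\to C'$ with $Zu\in pC'$. Since $p=x_1$, this gives
$$
x_{i+1}ZX_0\in(x_1,\ldots,x_i)C'.
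$$
By Lemma \ref{regular}, $ZX_0\in(x_1,\ldots,x_i)C'$. Now apply $\varepsilon:C'\to A^+$.
\end{proof}

The rest of this section is needed only for parts (1) and (2) of Main Theorem \ref{main1}. We first spell out the hypothesis of part (2). As in \cite{Sh}, both ``almost'' conditions refer to one system of roots.

\begin{definition}
\label{defalmost}
Let $(R,\fm)$ be a Noetherian local domain of mixed characteristic. Let $B$ be an $R$-algebra with elements $\varpi$ and $\pi_0,\pi_1,\ldots$ such that $\varpi^p\in pB^\times$ and $\pi_{n+1}^p=\pi_n$.
\begin{enumerate}
\item
$B$ is \textit{integral almost perfectoid} if $\varphi_B$ is injective and, for all $n\geq 1$, every element of $\pi_nB$ is a $p$-th power modulo $pB$.
\item
$B$ is \textit{almost Cohen-Macaulay} if some $\pi_n$ lies outside $\fm B$, and $R$ has a system of parameters $y_1,\ldots,y_d$ such that
$$
\pi_n\cdot\big((y_1,\ldots,y_i)B:_By_{i+1}\big)\subset(y_1,\ldots,y_i)B\qquad(n\ge1,\ 0\le i<d).
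$$
\end{enumerate}
\end{definition}

The definition in \cite{Sh} asks in addition that $B$ be $p$-torsion free and $p$-adically complete, and that $\pi_0=pg$ for a nonzerodivisor $g$, with $p$ and $g$ having compatible $p$-power roots. Omitting these conditions only makes part (2) stronger.

For part (1) we need a suitable subring of $R^+$. The use of the polynomial $X^{p^2}-pX-b$ below is taken from \cite[\S~5]{Sh}.

\begin{lemma}
\label{etale}
Let $R$ be a complete Noetherian local domain of mixed characteristic. There are $0\ne g\in R$ and an integral pre-perfectoid normal domain $S$ with $R\subset S\subset R^+$ such that $S[\frac1{pg}]$ is ind-\'etale over $R[\frac1{pg}]$.
\end{lemma}

\begin{proof}
The normalization of $R$ is finite over $R$, so $D:=R[\frac1{pg}]$ is normal for some $g\ne0$. A finite \'etale $D$-algebra is then a finite product of normal domains. Its image under a $D$-algebra map to $R^+[\frac1{pg}]$ is isomorphic to one of the factors, and so is finite \'etale. Applying this to tensor products, we see that the finite \'etale $D$-subalgebras of $R^+[\frac1{pg}]$ form a directed family. Their union $E$ is normal and ind-\'etale over $D$. Put $S:=E\cap R^+$. This is a normal domain with $S[\frac1{pg}]=E$, and $S\ne pS$ because $S$ is integral over $R$.

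The $D$-algebra $D[X]/(X^p-p)$ is finite \'etale, so $S$ contains a $p$-th root $\varpi$ of $p$. The map $\varphi_S$ is injective by normality. Given $b\in S$, put $f:=X^{p^2}-pX-b$, so that $f'=-p(1-pX^{p^2-1})$. The ring $R[b][X]/(f)$ is finite over $R$, so $p$ lies in its Jacobson radical and $1-pX^{p^2-1}$ is a unit in it. Hence $E_0[X]/(f)$ is finite \'etale over $D$, for any finite \'etale $D$-subalgebra $E_0\subset E$ containing $b$. A root $\alpha\in R^+$ of $f$ therefore lies in $S$, and $b\equiv(\alpha^p)^p\pmod{pS}$. So $\varphi_S$ is surjective.
\end{proof}

\section{Main theorems}

We begin with Main Theorem \ref{main2}, which contains the first assertion of Main Theorem \ref{main1}. Small elements of $A^+$ will be measured by a valuation, as in \cite{RSS}.

\begin{theorem}
\label{plus}
If $(R,\fm)$ is a Noetherian local domain of mixed characteristic, then some $R^+$-algebra $T$ is integral perfectoid and balanced big Cohen-Macaulay over $R$.
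\end{theorem}

\begin{proof}
Choose a system of parameters $x_1=p,x_2,\ldots,x_d$ of $R$. There is a flat local map from $R$ to a complete Noetherian local ring $R_1$ such that $k:=R_1/\fm R_1$ is an algebraic closure of $R/\fm$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Let $\fp$ be a minimal prime of $R_1$ with $\dim R_1/\fp=\dim R_1=d$. By flatness $\fp\cap R=0$. By Cohen's structure theorem, $R_1/\fp$ is finite over a subring $A=W(k)[[x_2,\ldots,x_d]]$. The inclusion $R\subset R_1/\fp$ thus extends to an inclusion $R^+\subset(R_1/\fp)^+=A^+$.

Extend the order valuation of the regular local ring $A$ to a $\mathbb{Q}$-valued valuation $v$ on the fraction field of $A^+$. Then $v\ge0$ on $A^+$, and $v(x_i)=1$ for all $i$. We apply Proposition \ref{gabber} with $B=A^+$, $y_i=x_i$, $\varpi=p^{1/p}$ and
$$
\Sigma:=\Big\{(s_n)\in\prod_{n\ge1}A^+\ :\ \lim_{n\to\infty}v(s_n)=0\Big\}.
$$
The map $\varphi_B$ is injective because $A^+$ is normal. Condition (a) holds because $v\ge1$ on $I_dA^+$. Condition (c) holds with $t=1$, because every element of $A^+$ is a $p$-th power.

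For (b), let $(b_n)$ be a sequence with $x_{i+1}b_n\in I_iA^+$ for all $n$. Theorem \ref{colon} gives $0\neq c_n\in A$ with $c_n^{1/q}b_n\in I_iA^+$ for all $q$. Choose a power $q_n$ of $p$ with $v(c_n)/q_n<1/n$, and put $s_n:=c_n^{1/q_n}$. Then $(s_n)\in\Sigma$ and $s_nb_n\in I_iA^+$ for all $n$.

The proposition now yields an $A^+$-algebra $T$ with the required properties.
\end{proof}

\begin{theorem}
\label{refined}
Parts $(1)$ and $(2)$ of Main Theorem \ref{main1} hold.
\end{theorem}

\begin{proof}
For (1), take $S$ from Lemma \ref{etale} and $T$ from Theorem \ref{plus}, and use the maps $R\to S\to R^+\to T$.

For (2), let $B$, $\varpi$, $\pi_n$ and $y_1,\ldots,y_d$ be as in Definition \ref{defalmost}. We apply Proposition \ref{gabber} with $t:=(\pi_n)_{n\ge1}$ and $\Sigma:=\{1,t,t^2,\ldots\}$. The injectivity of $\varphi_B$ and conditions (b) and (c) hold by definition. If (a) failed, there would be $r\geq 0$ with $\pi_n^r\in\fm B$ for all $n\geq 1$. Choosing $e\geq 1$ with $p^e\ge r$, we would get $\pi_n=\pi_{n+e}^{p^e}\in\fm B$ for all $n$, contrary to the hypothesis. So the proposition gives the required map $B\to T$.
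\end{proof}

\section{Comments and open problems}

Proposition \ref{key} is related to the flatness lemma as follows. In \cite{Ma}, that lemma supplies all $p$-power roots of the equations of a complete intersection, and these roots serve to dispose of nilpotent elements. Theorem \ref{colon} needs much less: a single nilpotent element has to vanish modulo $p$. The elements $Y_j=G_j/\rho$ that we adjoin for this purpose belong to the $p$-root closure of $P'/(F_1,\ldots,F_n)$. This kind of closure was studied by Roberts \cite{Ro}. It occurs in the proofs of the flatness lemma in \cite{GR} and \cite{CS}, and Ishizuka \cite{Is} relates it to perfectoidization. It is also known that the cover in the flatness lemma can be taken to be ind-syntomic \cite[Theorem 2.3.4]{CS}. What makes the present argument elementary is that \eqref{step} imposes the equations $G_j=\rho Y_j$ and $Y_j^q=H_j$ together. The Cohen-Macaulay property then follows at every stage by counting equations.

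The theorems of \cite{HM} and \cite{Bh21} are stronger than Theorem \ref{colon}, and we have not reproved them. In particular, Bhatt's theorem says that one can take $c=1$.

\begin{problem}
Can Theorem \ref{colon} be proved with $c=1$ by explicit constructions such as \eqref{step}?
\end{problem}

\end{document}
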